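\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\def\ZZ{\mathbf Z}
\def\QQ{\mathbf Q}
\def\RR{\mathbf R}
\def\cB{\mathcal B}
\def\cS{\mathcal S}
\def\cX{\mathcal X}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Semistable Reduction After Any Sufficiently Ramified Base Change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X \rightarrow S$ be a weakly semistable morphism of toroidal embeddings, in any characteristic. We show that after every base change $T \rightarrow S$ whose ramification indices are large enough, with no divisibility assumption, the family has a projective semistable model over a log blowup of $T$. Thus Molcho's universal stack for weak semistable reduction also governs semistable reduction, apart from base changes with a small ramification index.
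\end{abstract}

\maketitle

\section{Introduction}

The theorem of \cite{KKMS} says that a family over a curve in characteristic $0$ becomes semistable after some finite base change and a modification. The base change has two jobs. It must make the fibers reduced, and it must leave room to resolve the total space while keeping them reduced.

Over a base of higher dimension, Abramovich and Karu \cite{AK} reduced the problem to toroidal morphisms and carried out the first job, obtaining a \emph{weakly semistable} family: one that is toroidal and flat with reduced fibers. Adiprasito, Liu and Temkin \cite{ALT}, building on \cite{ALPT}, carried out the second. They obtained a \emph{semistable} family, in which the base and total space are also smooth. For the first job one knows exactly which base changes succeed. Molcho \cite{Mol} attaches to a proper, surjective, log smooth morphism $X \rightarrow S$ a weakly semistable morphism of toroidal stacks $\cX \rightarrow \cS$, through which every toroidal weak semistable reduction factors. For the second job, the base change of \cite{ALT} is the output of an algorithm, and the theorem does not say whether a base change given in advance will do.

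We prove that the second job imposes only a condition of size. Call a log morphism $T \rightarrow S$ \emph{$m$-ramified} if every monomial on $S$ vanishes to order $0$ or at least $m$ along every boundary divisor of $T$ and of its log blowups. When $S$ and $T$ are smooth, this says that the boundary components of $S$ pull back to divisors whose multiplicities are all at least $m$. The morphism need not be finite or dominant.

\begin{theorem}[Semistable Reduction After a Given Base Change]
\label{theorem:main}
Let $X \rightarrow S$ be a weakly semistable morphism of toroidal embeddings, or a representable weakly semistable morphism of toroidal stacks. There is an integer $m_0$ such that, for every $m_0$-ramified log morphism $T \rightarrow S$ from a toroidal embedding or stack, there are log blowups
\[
T' \rightarrow T, \qquad Y \rightarrow X \times_S T'
\]
for which $Y \rightarrow T'$ is semistable. If $X$ is smooth over the interior of $S$, the second blowup is an isomorphism over the interior of $T'$.
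\end{theorem}

Applied to $\cX \rightarrow \cS$, the theorem shows that every divisibility condition needed for toroidal semistable reduction is already recorded in $\cS$. In particular, $\cS$ decides whether wild ramification is needed.

\begin{corollary}
\label{cor:tame}
Let $X \rightarrow S$ be a proper, surjective, log smooth morphism of toroidal embeddings. For all large $m$, it has a semistable toroidal model over a log blowup of the $m$-th root stack of $\cS$. In characteristic $p$, it has such a model over a stacky toroidal modification of $S$ with stabilizers of order prime to $p$ if and only if the stabilizers of $\cS$ have order prime to $p$.
\end{corollary}

The closest earlier result is Liu's theorem \cite{Liu} that all large dilations of a lattice polytope, or of a complex of them, have unimodular triangulations. This is essentially the case of Theorem \ref{theorem:main} in which $S$ and $T$ are curves; projectivity is asserted there without proof.

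Our argument has two parts. The first, Lemma \ref{lem:attach}, lowers multiplicities by means of the box points of \cite{KKMS}. It is a variant of the index reduction in \cite{HPPS} and \cite{ALT}, where a single step likewise needs only inequalities. We prove it by explicit height functions, which make gluing and projectivity automatic. The second part is the new ingredient. Instead of altering the base between successive steps, we replace it by a base of \emph{larger dimension}, to which all sufficiently ramified morphisms lift. This develops Liu's idea of treating two coprime dilations at once. The use of barycentric subdivisions of the base comes from \cite{ALT}, and the prime-to-$p$ part of Corollary \ref{cor:tame} can probably also be extracted from the proof given there.

\section{The Toric Case}

We work over an algebraically closed field. Nothing in this section uses an ambient lattice, so we allow fans to be finite cone complexes in the sense of \cite{KKMS}. Each cone $\sigma$ has its own lattice $N_\sigma$. The \emph{carrier} of a point is the smallest cone containing it.

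\begin{defn}
A morphism $p\colon \Sigma \rightarrow \Delta$ of cone complexes is \emph{weakly semistable} if each cone $\sigma$ maps onto a cone $\kappa$, with $p(\sigma \cap N_\sigma) = \kappa \cap N_\kappa$. It is \emph{semistable} if moreover $\Sigma$ and $\Delta$ are smooth.
\end{defn}

\begin{defn}
A lattice point $w$ of a cone $\kappa$ is \emph{$m$-deep} if every $\ell \in \kappa^\vee \cap N_\kappa^\vee$ satisfies $\ell(w) = 0$ or $\ell(w) \ge m$. A morphism $\Gamma \rightarrow \Delta$ is \emph{$m$-deep} if it takes all lattice points to $m$-deep points.
\end{defn}

Non-negative integral functionals extend from faces, so the condition on $w$ does not depend on the choice of $\kappa$. In a smooth cone it says that each coordinate of $w$ is $0$ or at least $m$. Sums of $m$-deep points of a cone are $m$-deep, so for smooth $\Gamma$ it is enough to check the generators of the rays. The goal of this section is:

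\begin{theorem}
\label{theorem:toric}
Let $p\colon\Sigma \rightarrow \Delta$ be weakly semistable. There is an $m_0$ such that, for every $m_0$-deep morphism $\Gamma \rightarrow \Delta$, there are a projective subdivision $\Gamma'$ of $\Gamma$ and a projective subdivision of $\Sigma \times_\Delta \Gamma'$ which is semistable over $\Gamma'$. If $p^{-1}(0)$ is smooth, it is not subdivided.
\end{theorem}

Neither the depth nor the subdivision of $\Gamma$ can be omitted.

\begin{example}
The tetrahedron with vertices $(0,0,0),(1,1,0),(1,0,1),(0,1,1)$ has normalized volume $2$ and no other lattice points. The cone over it is weakly semistable over $\RR_{\ge 0}$ and has no semistable subdivision.
\end{example}

\begin{example}
Project the cone in $\RR^4$ spanned by $(0,0,1,0)$, $(1,1,1,0)$, $(0,0,0,1)$, $(1,-1,0,1)$ to the last two coordinates. After any finite index change of the base lattice, all lattice points over the two rays have $x_1+x_2$ even. They contain no lattice basis, so there is no semistable subdivision over the undivided quadrant.
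\end{example}

\subsection{Fiber Products and Subdivisions}
\label{subsection:prelim}

Every cone of a fiber product $\Sigma \times_\Delta \Gamma$ has the form $\sigma \times_\kappa \gamma$, where the relative interiors of $\sigma$ and $\gamma$ map to that of $\kappa$. It follows that weak semistability is stable under base change. Projective subdivisions are stable under composition, restriction and base change. Star subdivisions are projective, and every complex can be made smooth by a sequence of them.

A \emph{vertex} of a simplicial cone complex is the primitive generator of a ray. A \emph{base} is a smooth complex whose cones are determined by their vertices; we identify its cones with their sets of vertices. The barycentric subdivision of a smooth complex is a base. Hence every complex has a projective subdivision which is a base.

\begin{defn}
A \emph{triangulated family} is a weakly semistable morphism $p\colon\Sigma \rightarrow B$ to a base, with $\Sigma$ simplicial and $p^{-1}(0)$ smooth.
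\end{defn}

Each vertex of $\Sigma$ then maps either to a vertex of $B$, which we call its \emph{color}, or to $0$, in which case we call it \emph{horizontal}. Conversely, a morphism to a base is weakly semistable if all its ray generators behave in this way. So any weakly semistable morphism to a base has a projective subdivision which is a triangulated family: star subdivide at all rays, and then resolve $p^{-1}(0)$ by star subdivisions.

For a cone $\sigma$ of a triangulated family, let $\Lambda_\sigma$ be the lattice generated by its vertices, and put
\[
G_\sigma = N_\sigma/\Lambda_\sigma, \qquad \mult\sigma = |G_\sigma|.
\]
We write points of $\sigma$ as $x=\sum x_v v$, summing over the vertices. A \emph{box point} is a non-zero lattice point $b$ with all $b_v<1$. The box points in $\sigma$ correspond bijectively to the non-zero elements of $G_\sigma$. Put $F(b) = \{v : b_v>0\}$.

Since $p^{-1}(0)$ is smooth, $p(b) \ne 0$. Since $p(b)$ is a lattice point, each color that occurs in $F(b)$ occurs at least twice. If the fibers of $p$ have dimension at most $d$, a cone has at most $d+1$ vertices of each color, so the coordinates of $p(b)$ are at most $d$.

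\begin{defn}
A \emph{packet} is a set of box points, no two of which lie in a common cone.
\end{defn}

We will subdivide using heights; see \cite{DRS}. Suppose given a finite list $A$ of non-zero lattice points of a complex, possibly with repetitions, such that each cone is generated by the members of $A$ in it. The sublists lying in the cones are the initial \emph{cells}. To \emph{refine by} $\psi\colon A \rightarrow \RR$ is to replace each cell $C$ by the sets
\[
\{a \in C : \psi(a)+\lambda(a)=0\},
\]
where $\lambda$ runs over the linear functions with $\psi+\lambda \ge 0$ on $C$. This operation commutes with passing to faces, and the new cells span a projective subdivision of the previous one. Real heights are allowed, since the heights inducing a given subdivision are described by rational linear equations and inequalities. \emph{Pulling} at $a$ means refining by the function which is $-1$ at $a$ and $0$ elsewhere. Afterwards, in each cell containing $a$, the point $a$ is outside the span of the other members.

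\subsection{Attaching a Vertex}

Let $w$ be a lattice point of a base $B$, with carrier $\delta$. Let $L$ be a subcomplex such that $\beta \cup \delta$ is a cone of $L$ for every $\beta \in L$. Adding a vertex $z$ and the cones $\beta \cup \{z\}$, $\beta \in L$, gives a base $B^+$ with a retraction $B^+ \rightarrow B$, $z \mapsto w$. We say that $z$ is \emph{attached to $L$ with image $w$}.

For $\Sigma \rightarrow B$, write $\pi\colon \Sigma \times_B B^+ \rightarrow \Sigma$ for the projection. By the carrier of a cone $\sigma'$ in a subdivision of $\Sigma \times_B B^+$ we mean the smallest cone of $\Sigma$ containing $\pi(\sigma')$.

\begin{lemma}
\label{lem:attach}
Let $p\colon\Sigma \rightarrow B$ be a triangulated family. Let $\cB$ be a packet such that $w-2p(b) \in \delta$ for each $b \in \cB$ lying over $L$. Then $\Sigma \times_B B^+$ has a projective subdivision $\Sigma^+$ which is a triangulated family over $B^+$ and equals $\Sigma$ over $B$. It has a distinguished set of vertices, called \emph{plain}, such that the following hold for every cone $\sigma'$ of $\Sigma^+$, with carrier $\sigma$.
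\begin{enumerate}
\item $\mult\sigma' \le \mult\sigma$.
\item If $\sigma$ contains a point $b \in \cB$ and $\sigma'$ does not, then $\mult\sigma'<\mult\sigma$.
\item If $\sigma$ contains no point of $\cB$, all vertices of $\sigma'$ are plain.
\item If all vertices of $\sigma'$ are plain, $\pi$ induces an injection $G_{\sigma'} \rightarrow G_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_j$ be the coordinate of $w$ at the vertex $j$ of $B$. The fiber product consists of $\Sigma$ and the faces of the cones
\[
\tilde\sigma = \Big\{(x,t) \in \sigma \times \RR_{\ge 0} : \sum_{v \text{ of color } j} x_v \ge c_j t \text{ for all } j\Big\},
\]
where $\delta \subset p(\sigma) \in L$. The lattice of $\tilde\sigma$ is $N_\sigma \oplus \ZZ$.

\smallskip
\emph{Step 1: the subdivision.} The list $A$ consists of the vertices $v=(v,0)$ of $\Sigma$, which we call \emph{old}, and the following \emph{new} points $(x,1)$, all subject to $p(x)=w$.
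\begin{itemize}
\item Points of \emph{class $0$} have $x=y$, where $y$ is a non-negative integral combination of the non-horizontal vertices of a cone.
\item For $b \in \cB$ over $L$ and $i=1,2$, points of \emph{class $i$} have $x=ib+y$, with $y$ such a combination in a cone containing $b$.
\end{itemize}
The old vertices and the points of class $0$ generate $\tilde\sigma$; these are the plain points. Classes $1$ and $2$ meet $\tilde\sigma$ exactly when $\sigma$ contains a point of $\cB$, and that point is then unique.

Fix $b \in \cB$ over $L$. Put $F=F(b)$, let $J$ be the set of colors in $F$, and let $h_j$ be the coordinates of $p(b)$. By hypothesis $c_j \ge 2h_j$. For each $j \in J$ choose $v_j \in F$ of color $j$, and write $\beta_j=b_{v_j}$. On classes $1$ and $2$ the coordinate $x_{v_j}$ ranges over
\[
R_{1j}=\beta_j+\{0,\dots,c_j-h_j\}, \qquad R_{2j}=2\beta_j+\{0,\dots,c_j-2h_j\}.
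\]
Put
\[
s_j=\beta_j+c_j-2h_j, \qquad \varphi_j(\xi)=\max(s_j-\xi,0)^2.
\]
For $\zeta>0$, the convex function $g(\xi)=\varphi_j(\xi)+\zeta\xi$ strictly decreases up to $s_j-\zeta/2$ and strictly increases afterwards. Its minimizers on $R_{1j}$ and on $R_{2j}$ therefore belong to the sequence
\[
\beta_j<2\beta_j<\beta_j+1<2\beta_j+1<\dots<s_j<s_j+\beta_j,
\]
which alternates between the two sets. Call $\zeta$ \emph{critical} for $j$ if $g$ has two minimizers on one of these sets. There are finitely many critical values. With $\epsilon_j(\zeta)=\min_{R_{2j}}g-\min_{R_{1j}}g$, we have:
\begin{enumerate}
\item[(a)] If $g$ has two minimizers on $R_{1j}$, then $\epsilon_j(\zeta)<0$. If it has two on $R_{2j}$, then $\epsilon_j(\zeta)>0$.
\item[(b)] If $\zeta$ is not critical, the minimizers on $R_{1j}$ and $R_{2j}$ differ by less than $1$.
\end{enumerate}
For (a), between two minimizers on one set lies a point of the other, where $g$ is smaller. For (b), the minimizers $\xi<\xi'$ do not differ by an integer. If $\xi'>\xi+1$, then $g(\xi+1)>g(\xi)$ and $g(\xi')<g(\xi'-1)$, contradicting convexity.

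By (a), we can choose $M_j>0$ so that none of the finitely many sums
\begin{equation}
\label{eq:sums}
\sum_{j \in J'} M_j\,\epsilon_j(\zeta_j), \qquad \emptyset \ne J' \subset J, \quad \zeta_j \text{ critical for } j,
\end{equation}
vanishes. Choose $\gamma>0$ smaller than all their absolute values. We make these choices once for each $b$. Finally, choose real numbers $\theta_{i,v}$, for $i=0,1,2$ and $v$ a vertex of $\Sigma$, linearly independent over $\QQ$. Define four heights, equal to $0$ on old vertices and given on new points by
\[
\begin{array}{c|ccc}
 & \text{class } 0 & \text{class } 1 & \text{class } 2\\ \hline
\psi_1 & 1 & 0 & 0\\[2pt]
\psi_2 & 0 & \sum_j M_j\varphi_j(x_{v_j}) & \sum_j M_j\varphi_j(x_{v_j})-\gamma\\[2pt]
\psi_3 & \sum_v x_v^2 & \sum_v x_v^2 & \sum_v x_v^2\\[2pt]
\psi_4 & \sum_v \theta_{0,v}x_v & \sum_v \theta_{1,v}x_v & \sum_v \theta_{2,v}x_v
\end{array}
\]
Refine by $\psi_1,\psi_2,\psi_3,\psi_4$ in turn, and then pull at all new points in some order. The final cells are linearly independent, and they span a projective subdivision $\Sigma^+$. New points are primitive and map to $z$, and nothing over $B$ has changed. So $\Sigma^+$ is a triangulated family, and (3) holds.

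\smallskip
\emph{Step 2: the effect of $\psi_1$ and $\psi_2$.} The \emph{levels} of a cell $C$ are its non-empty sets $C_i$ of points of class $i$. Suppose that $C \subset \tilde\sigma$ and that $\sigma$ contains $b \in \cB$. We say $C$ is \emph{thin at $u \in F$} if $u \notin C$, the coordinate $x_u$ is constant on each level, and either there is one level or there are two, on which $x_u$ differs by a non-zero amount less than $1$. We claim:
\begin{quote}
After refining by $\psi_1$ and $\psi_2$, a cell in $\tilde\sigma$ containing a new point is either thin at some $u \in F$, or has a single level, on which all $x_u$ with $u \in F$ are constant.
\end{quote}

When we refine by $\psi$ a cell containing all vertices of $\sigma$, the resulting cells with a new point have the following form. One takes a linear function $\eta$ which is non-negative on $\sigma$. The cell then consists of the old vertices with $\eta(v)=0$ and the new points minimizing $\psi+\eta$. Given numbers $\mu_j \ge 0$, define $\bar\eta(v)=\eta(v)-\mu_j$ for $v$ of color $j$, and $\bar\eta(v)=\eta(v)$ for $v$ horizontal. Then $\eta-\bar\eta$ is constant on new points, so we may minimize $\psi+\bar\eta$ instead. A vertex with $\bar\eta(v)>0$ is not in the cell.

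For $\psi_1$, let $\mu_j$ be the minimum of $\eta$ on the vertices of $\sigma$ of color $j$. The minima of $\psi_1+\bar\eta$ on the three classes are $1$, $\bar\eta(b)$ and $2\bar\eta(b)$, attained exactly where $\bar\eta(y)=0$. If the cell contains a point of class $0$, then $\bar\eta(b) \ge 1$, and it contains no point of class $2$. Choose $u \in F$ with $\bar\eta(u)>0$. Then $x_u=ib_u$ on $C_i$, so the cell is thin at $u$. So is every subset containing a new point.

All other cells are faces of the cell given by $\eta=0$, which consists of the vertices of $\sigma$ and all points of classes $1$ and $2$ in $\tilde\sigma$. We refine this cell by $\psi_2$. For $j \in J$, now let $\mu_j$ be the minimum of $\eta$ on the vertices of color $j$ \emph{other than} $v_j$. For other colors, define $\mu_j$ as before. Write $\bar\eta(v_j)=M_j\zeta_j$. There are three cases.

First, suppose $\bar\eta(u)>0$ for some $u \in F$ different from all the $v_j$. Then $y_u=0$ at every minimizer. This is automatic if $u$ is horizontal. Otherwise we could move a unit of $y$ from $u$ to a vertex at which the minimum $\mu_j$ for its color is attained. So the cell is thin at $u$.

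Second, suppose some $\zeta_j<0$. Take $u \in F$ of color $j$ with $u \ne v_j$. Then $\eta(u)>\eta(v_j) \ge 0$. Since $\varphi_j$ is non-increasing, moving a unit of $y$ from $u$ to $v_j$ lowers $\psi_2+\bar\eta$. Again $y_u=0$ at every minimizer, and the cell is thin at $u$.

In the remaining case, the minimum of $\psi_2+\bar\eta$ on class $i$ is
\[
\sum_{j \in J} M_j \min_{\xi \in R_{ij}}\big(\varphi_j(\xi)+\zeta_j\xi\big)-(i-1)\gamma,
\]
and at a minimizer each $x_{v_j}$ minimizes its own term. If some $\zeta_j$ is positive and not critical, the cell is thin at $v_j$ by (b). Otherwise let $J'=\{j : \zeta_j>0\}$. The minimum on class $2$ minus the minimum on class $1$ is
\[
\sum_{j \in J'} M_j\epsilon_j(\zeta_j)-\gamma.
\]
If $J'=\emptyset$, only class $2$ occurs, and $x_{v_j}=s_j+\beta_j$ for all $j \in J$. The part of $y$ of color $j$ is then concentrated at $v_j$, so all $x_u$ with $u \in F$ are constant.

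If $J' \ne \emptyset$, the difference has the sign of the sum \eqref{eq:sums}. When it is positive, only class $1$ occurs and some $\epsilon_j(\zeta_j)$ is positive. By (a) the minimizer on $R_{1j}$ is then unique, so the cell is thin at $v_j$. When it is negative, the same argument applies to class $2$. This proves the claim.

\smallskip
\emph{Step 3: the effect of the remaining refinements.} For a cell $C \subset \tilde\sigma$, let $D(C) \subset \Lambda_\sigma$ be generated by the old vertices in $C$ and the differences of points in the same level. We claim that $D(\sigma')$ is saturated in $\Lambda_\sigma$ for every final cell $\sigma' \subset \tilde\sigma$. The argument uses standard facts of discrete convexity \cite{Mur}, and a generic linear perturbation as in \cite{BL}.

A \emph{slice} is the set of all points of one class in $\tilde\sigma$ whose coordinates $x_v$ lie in prescribed intervals. The minimizers on a slice of $\sum f_v(x_v)$, with each $f_v$ convex, again form a slice. Indeed, take a minimizer and consider the coordinates of one color. The cost of raising a coordinate by one within its interval is at least the gain from lowering any coordinate by one within its interval. Choose $\nu$ between all these gains and costs. The minimizers are then exactly the points of the slice at which each $x_v$ minimizes $f_v(\xi)-\nu\xi$ over its allowed values. If $f_v$ is strictly convex, this leaves at most two consecutive values of $x_v$.

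It follows that every level is a slice after each of the four refinements. After the third and the fourth, it is a translate of the vertex set of a product of hypersimplices.

Let $C \supset \sigma'$ be a cell in $\tilde\sigma$ after the fourth refinement. Any two points of a slice are joined within it by steps $u-v$, with $u,v$ vertices of $\sigma$. Thus $D(C)$ is generated by vertices and differences of vertices, and so is saturated in $\Lambda_\sigma$.

Moreover, $D(C)$ is the direct sum of the groups $D(C_i)$ and the group generated by the old vertices in $C$. For suppose $\sum d_i+d'=0$ is a relation among them, and let $\lambda$ define $C$. Then $\sum_v\theta_{i,v}(d_i)_v+\lambda(d_i)=0$ for each $i$, and $\lambda(d')=0$. Adding gives $\sum_{i,v}\theta_{i,v}(d_i)_v=0$, so all $d_i$ vanish.

Next, each level $C_i$ is a face of $C$. If there is a second level, then $C$ is thin at some $u$, and a function $\pm(x_u-\alpha t)$ cuts out the face formed by $C_i$ and the old vertices. A function $\sum_v x_v-\alpha't$ then cuts out $C_i$, since $\sum_v x_v$ is constant on each class.

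Hence $\sigma' \cap C_i$ is a simplex of a pulling triangulation of $C_i$. A product of hypersimplices has lattice width one with respect to each facet, so all its pulling triangulations are unimodular \cite{Sul}. Thus $D(\sigma' \cap C_i)$ is saturated in $D(C_i)$. By the direct sum decomposition, $D(\sigma')$ is saturated in $D(C)$, and the claim follows.

\smallskip
\emph{Step 4: multiplicities.} We may assume that $\sigma'$ contains a new point $a$. Let $\sigma$ be its carrier. If $\Lambda_{\sigma'}$ is a saturated subgroup of a finite index sublattice $\Lambda' \subset N_\sigma \oplus \ZZ$, then $G_{\sigma'}$ injects into $(N_\sigma \oplus \ZZ)/\Lambda'$.

If $\sigma'$ has one level, then $\Lambda_{\sigma'}=D(\sigma') \oplus \ZZ a$. We may take $\Lambda'=\Lambda_\sigma \oplus \ZZ a$, of index $\mult\sigma$. This gives (1) in this case. It also gives (4), because $\Lambda'=\Lambda_\sigma \oplus \ZZ$ when $a$ has class $0$.

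Now suppose that $\sigma$ contains $b \in \cB$, and that $\sigma'$ has two levels or does not contain $b$. By Step 2, $\sigma'$ is thin at some $u \in F$; in the second alternative of that step, take any $u \in F$ which is not a vertex of $\sigma'$. Let $a'$ be a point of the other level if there is one, and put $a'=a+(b,0)$ otherwise. Let $\Lambda_u$ be generated by the vertices of $\sigma$ other than $u$. Then $D(\sigma') \subset \Lambda_u$, so $\Lambda_{\sigma'}$ is saturated in
\[
\Lambda'=\Lambda_u \oplus \ZZ a \oplus \ZZ a'.
\]
This lattice has index $|x_u(a')-x_u(a)| \cdot \mult\sigma<\mult\sigma$. This proves (2) and the rest of (1).
\end{proof}

The empty packet gives the following known fact.

\begin{corollary}
\label{cor:pullback}
Let $\Sigma \rightarrow B$ be semistable, and let $\Gamma \rightarrow B$ be a morphism of bases. Then $\Sigma \times_B \Gamma$ has a projective subdivision which is semistable over $\Gamma$ and unchanged over $0$.
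\end{corollary}

\begin{proof}
Form a base on the vertices of $B$ and $\Gamma$ together. Its cones are the sets $\beta \cup \gamma$ such that $\beta$ and the image of $\gamma \in \Gamma$ lie in a common cone of $B$. It is obtained from $B$ by attaching the vertices of $\Gamma$ one at a time, with their given images. Apply Lemma \ref{lem:attach} with $\cB=\emptyset$ each time, and restrict to $\Gamma$. All multiplicities remain $1$.
\end{proof}

\subsection{Deep Covers}

\begin{defn}
A morphism $B \rightarrow \Delta$ from a base is a \emph{deep cover} if for every $m$ there is an $m'$ with the following property. Every $m'$-deep morphism $\Gamma \rightarrow \Delta$ lifts to an $m$-deep morphism $\Gamma' \rightarrow B$, for some projective subdivision $\Gamma'$ of $\Gamma$ which is a base.
\end{defn}

A composition of deep covers is a deep cover. The simplest example is the map $\RR_{\ge0}^2 \rightarrow \RR_{\ge0}$, $(x,y) \mapsto Kx+(K+1)y$. Its vertices have images as deep as we like, and yet it reaches every large integer. We need the same behavior over any complex.

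Let $\Delta'$ be a projective subdivision of $\Delta$ which is a base and refines a barycentric subdivision. For a vertex $e$ of $\Delta'$, let $\kappa(e)$ be its carrier in $\Delta$. As $e$ runs over the vertices of a cone of $\Delta'$, the cones $\kappa(e)$ form a chain. Put
\[
E(e)=\{0\} \cup \{\pm e' : e' \text{ a vertex of } \Delta' \text{ lying in } \kappa(e)\}.
\]
Given $H \ge 1$, choose $K$ so large that each $Ke+g$, with $g \in E(e)$, is an $H$-deep point in the relative interior of $\kappa(e)$. This is possible because the monoid of non-negative integral functionals on $\kappa(e)$ is finitely generated, and its non-zero elements are positive on $e$.

Let $B$ be the base with vertices $(e,g)$, $g \in E(e)$, in which a set of vertices is a cone when its first entries span a cone of $\Delta'$. By the chain property, $(e,g) \mapsto Ke+g$ defines a morphism $B \rightarrow \Delta$.

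\begin{lemma}
\label{lem:cover}
The morphism $B \rightarrow \Delta$ is a deep cover.
\end{lemma}

\begin{proof}
Let $\Gamma \rightarrow \Delta$ be $m'$-deep. Choose a projective subdivision $\Gamma'$ which is a base and maps to $\Delta'$. Suppose a vertex of $\Gamma'$ has non-zero image $w=\sum_{i=1}^n w_ie_i$, where the $w_i$ are positive integers and the $e_i$ span a cone of $\Delta'$. It is enough to write $w$ as a combination of the images of vertices $(e_i,g)$, with integer coefficients that are $0$ or at least $m$. The lifts of the vertices of a cone of $\Gamma'$ then lie in one cone of $B$, and extend linearly to an $m$-deep lift.

The carrier $\kappa$ of $w$ is the largest of the $\kappa(e_i)$. Those $e_i$ with $\kappa(e_i) \ne \kappa$ lie in a single facet of $\kappa$. The primitive functional defining this facet is positive on $w$, hence at least $m'$. There are finitely many facets and vertices. So, after renumbering, $\kappa(e_1)=\kappa$ and $w_1 \ge cm'$, for a constant $c>0$ depending only on $\Delta$ and $\Delta'$. In particular, $\pm e_i \in E(e_1)$ for all $i$.

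Write $w_i=Kq_i+r_i$, with $q_i$ a non-negative multiple of $m$ and $0 \le r_i<Km$. Then
\begin{align*}
w={}&\sum_{i>1}q_i\,(Ke_i)+\sum_{i}\big[(r_i+m)(Ke_1+e_i)+m\,(Ke_1-e_i)\big]\\
&+\Big(q_1-\sum_i(r_i+2m)\Big)(Ke_1).
\end{align*}
The last coefficient is at least $m$ once $m'$ is large, independently of $w$. The others are $0$ or at least $m$.
\end{proof}

\subsection{The Main Construction}

For $n \ge 2$, say that a triangulated family has \emph{type $(n,r)$} if all multiplicities are at most $n$, and there are $r$ packets such that each cone of multiplicity $n$ contains a point of one of them. Type $(n,0)$ means that all multiplicities are less than $n$. A family with multiplicities at most $n$ has type $(n,r)$ for some $r$, since a single box point is a packet.

\begin{lemma}
\label{lem:round}
Let $\Sigma \rightarrow B$ be a triangulated family of type $(n,r)$, with $r \ge 1$. There are a deep cover $B' \rightarrow B$ and a projective subdivision of $\Sigma \times_B B'$, unchanged over $0$, which is a triangulated family of type $(n,r-1)$.
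\end{lemma}

\begin{proof}
Let $\cB_1,\dots,\cB_r$ be the packets, and let $d \ge 1$ bound the dimension of the fibers. Let $B'$ be the deep cover constructed above from the barycentric subdivision of $B$, with $H=2d$. Let $\hat B$ be the base on the vertices of $B$ and $B'$ whose cones are the sets $\beta \cup \beta'$ with
\[
\beta \in B, \qquad \beta' \in B', \qquad \beta \subset \kappa(e) \text{ for all } (e,g) \in \beta'.
\]
We build $\hat B$ from $B$ by adding the vertices $z=(e,g)$ in order of decreasing $\dim\kappa(e)$.

When $z$ is added, its link $L$ consists of cones $\beta \cup \beta'$ in which $\beta \subset \kappa(e)$ and all vertices $(e',g')$ of $\beta'$ have $\kappa(e') \supset \kappa(e)$. We may enlarge $\beta$ to $\delta=\kappa(e)$ without leaving $L$. Thus $z$ is attached to $L$ with image $w=Ke+g$. The coordinates of $w$ in $\delta$ are at least $2d$. If $b \in \cB_1$ lies over $L$, then $p(b) \in \delta$, with coordinates at most $d$. So Lemma \ref{lem:attach} applies with the packet $\cB_1$.

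We check that each application $\Sigma \leadsto \Sigma^+$ preserves the type $(n,r)$, with the same first packet. Multiplicities stay at most $n$ by (1). The set $\cB_1$ is still a packet, since the carrier of a cone containing two of its points would contain both.

For a lattice point $x$ of $\Sigma$, let $\langle x \rangle$ be the point whose coordinates are the fractional parts of those of $x$. For $i \ge 2$, let $\cB_i^+$ be the set of box points $b'$ of $\Sigma^+$ such that $F(b')$ consists of plain vertices and $\langle\pi(b')\rangle \in \cB_i$. If $b',b'' \in \cB_i^+$ lie in one cone, then $\langle\pi(b')\rangle$ and $\langle\pi(b'')\rangle$ lie in its carrier, so they are equal. Applying (4) to the face spanned by $F(b') \cup F(b'')$ gives $b'=b''$. Hence $\cB_i^+$ is a packet.

Let $\sigma' \in \Sigma^+$ have multiplicity $n$. Its carrier $\sigma$ also has multiplicity $n$. If $\sigma$ contains a point of $\cB_1$, so does $\sigma'$, by (2). Otherwise $\sigma$ contains some $b \in \cB_i$ with $i \ge 2$, and $G_{\sigma'} \rightarrow G_\sigma$ is bijective by (3) and (4). The box point of $\sigma'$ corresponding to $b$ then belongs to $\cB_i^+$. This completes the check.

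After all vertices have been attached, restrict the family from $\hat B$ to $B'$. The points of $\cB_1$ lie over non-zero points of $B$, so none of them remains. The restriction has type $(n,r-1)$.
\end{proof}

We obtain a single semistable family from which all the required ones will come.

\begin{theorem}
\label{theorem:cover}
Let $p\colon\Sigma \rightarrow \Delta$ be weakly semistable. There are a deep cover $B \rightarrow \Delta$ and a projective subdivision $\Sigma_B$ of $\Sigma \times_\Delta B$ which is semistable over $B$. If $p^{-1}(0)$ is smooth, it is not subdivided.
\end{theorem}

\begin{proof}
Pull back along a deep cover from Lemma \ref{lem:cover}, and subdivide to get a triangulated family as in \ref{subsection:prelim}. If its largest multiplicity is $n \ge 2$, it has type $(n,r)$ for some $r$. Then $r$ applications of Lemma \ref{lem:round} make all multiplicities less than $n$. Repeat until they are all $1$. Deep covers and projective subdivisions are stable under composition.
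\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:toric}]
Take $\Sigma_B \rightarrow B$ as in Theorem \ref{theorem:cover}. Let $m_0$ be the number $m'$ in the definition of a deep cover, for $m=1$. An $m_0$-deep morphism $\Gamma \rightarrow \Delta$ lifts to $\Gamma' \rightarrow B$, and $\Sigma_B \times_B \Gamma'$ is a projective subdivision of $\Sigma \times_\Delta \Gamma'$. Corollary \ref{cor:pullback} refines it to a semistable one.
\end{proof}

\section{Globalizing}

\subsection{Toroidal Embeddings and Stacks}

We use the following dictionary, from \cite{KKMS}, \cite{AK} and \cite[Section 3]{Mol}. Toroidal embeddings are of finite type and without self-intersection. Each has a cone complex $C(X)$, functorial for log morphisms. Projective subdivisions of $C(X)$ give log blowups of $X$, which are isomorphisms over the strata of the cones left undivided. The complex is smooth exactly when $X$ is smooth, and the boundary then has simple normal crossings.

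A log smooth morphism $X \rightarrow S$ is weakly semistable, or semistable, when its map of complexes is. In the semistable case it has the \'etale local form
\[
t_j=\prod_{v \text{ of color } j}x_v.
\]
For a log morphism $T \rightarrow S$ of toroidal embeddings, the fine saturated fiber product of $X$ and $T$ is toroidal and log smooth over $T$. Its complex maps to $C(X) \times_{C(S)} C(T)$, isomorphically on each cone and lattice, so subdivisions of the latter pull back to it. If $X \rightarrow S$ is weakly semistable, this fiber product is the ordinary one.

A toroidal stack, in the sense of \cite{Mol}, is given by a subdivision of the complex of a toroidal embedding together with compatible finite index sublattices on the cones. The indices are the orders of the stabilizers. Its cone complex is the subdivision equipped with these sublattices, and the same dictionary applies. The $m$-th root stack is obtained by multiplying all lattices by $m$.

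\subsection{The Main Construction}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
The boundary divisors of log blowups of $T$ give exactly the primitive lattice points of $C(T)$. Suppose such a point maps to $w \in C(S)$, with carrier $\kappa$. Near the corresponding stratum, the monomials on $S$ modulo units are the elements $\ell \in \kappa^\vee \cap N_\kappa^\vee$, and $\ell$ vanishes to order $\ell(w)$ along the divisor. Thus $T \rightarrow S$ is $m$-ramified exactly when $C(T) \rightarrow C(S)$ is $m$-deep.

Let $m_0$ be given by Theorem \ref{theorem:toric} for $C(X) \rightarrow C(S)$. The two subdivisions in that theorem define log blowups $T' \rightarrow T$ and $Y \rightarrow X \times_S T'$. The morphism $Y \rightarrow T'$ is log smooth, and its map of complexes is semistable. If $X$ is smooth over the interior of $S$, the cones over $0$ are smooth and are not subdivided. These cones correspond to the strata over the interior of $T'$, which gives the last assertion.
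\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tame}]
The $m$-th root stack of $\cS$ is $m$-ramified over $\cS$, so the first assertion is Theorem \ref{theorem:main} for $\cX \rightarrow \cS$. If the indices of $\cS$ are prime to $p$, take $m$ prime to $p$. The root stack and its log blowups then have indices prime to $p$.

Conversely, suppose a stacky toroidal modification $T \rightarrow S$ with indices prime to $p$ carries a semistable toroidal model. By the universal property in \cite{Mol}, applied \'etale locally on $T$, the map $C(T) \rightarrow C(S)$ factors through $C(\cS)$. Each cone of $C(\cS)$ contains a cone of $C(T)$ of the same dimension. Its lattice therefore contains a sublattice of index prime to $p$ in the lattice induced from $S$.
\end{proof}

\subsection{Generalizations}

In characteristic $0$, the theorem applies to an arbitrary family once a toroidal model has been chosen.

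\begin{corollary}
In characteristic $0$, let $X \rightarrow S$ be a surjective morphism of projective varieties with geometrically integral generic fiber. There are a smooth modification $S' \rightarrow S$, a simple normal crossings divisor $D=\sum D_i$ on $S'$, and positive integers $a_i$ and $m_0$ with the following property.

Let $g\colon T \rightarrow S'$ be dominant, with $T$ smooth and $g^{-1}(D)$ a simple normal crossings divisor. Suppose that each multiplicity of $g^*D_i$ is $a_i$ times an integer at least $m_0$. Then, for some log blowup $T' \rightarrow T$, the main component of $X \times_S T'$ has a projective modification which is semistable over $T'$.
\end{corollary}

\begin{proof}
By \cite[Theorem 2.1 and Section 4]{AK}, projective modifications of $X$ and $S$ give a toroidal morphism $X' \rightarrow S'$, with $S'$ smooth, which takes cones onto cones. Let $D$ be the boundary of $S'$, and let $a_i$ be the least common multiple of the multiplicities of the pullback of $D_i$ to $X'$.

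Let $\Delta$ be $C(S')$ with the vertex of $D_i$ multiplied by $a_i$, and put $\Sigma=C(X') \times_{C(S')} \Delta$. Every ray generator of $\Sigma$ maps to $0$ or to a vertex of $\Delta$, so $\Sigma \rightarrow \Delta$ is weakly semistable. Take $m_0$ from Theorem \ref{theorem:toric}. The hypothesis says that $C(T)$ maps to $\Delta$ by an $m_0$-deep morphism, and we conclude as in Theorem \ref{theorem:main}.
\end{proof}

Three limitations remain. The number $m_0$ depends on the map $C(X) \rightarrow C(S)$, and we do not bound it in terms of the dimension. The models depend on choices, so they have no universal property like that of $\cX \rightarrow \cS$. Finally, in positive characteristic we treat only families that are already log smooth, and prove nothing about making a family log smooth.

\end{document}
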